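\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newcommand{\RN}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\zero}{\boldsymbol{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Stable Recovery Above the Rate of Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

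\begin{abstract}
We study the recovery of $K$ signal parameters from $N$ nonlinear samples that depend on them stably, with condition number $\kappa$. For $N=K$, Michaeli and Eldar showed that the least-squares (LS) objective has no spurious stationary point. We treat every $N>K$ and every $\kappa$. First, we determine, up to an absolute factor, the radius around the true parameters that is guaranteed to be free of spurious stationary points. Second, we give a randomized variant of steepest descent that converges linearly from any initial guess, tolerates noise, and needs no smoothness beyond stability. Third, we prove a matching lower bound for all algorithms that access the system through its values and derivatives. Up to a polylogarithmic factor in $K$, recovery costs $\exp(\Theta(K\Phi))$ evaluations, where $\Phi=\exp(-\pi\lambda/\sqrt{\kappa^2-1})\log(2\kappa)$ and $\lambda\tanh\lambda=1$. Consequently, there is a sharp threshold at $\kappa=1+7.10\ldots/\log^2K$. Below it a polylogarithmic number of evaluations suffices. Above it no polynomial number does, even for smooth systems with a single extra sample.
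\end{abstract}

\section{Introduction}

A segment of a finite-rate-of-innovation (FRI) signal is described by finitely many parameters \cite{vetterli}. If there are $K$ parameters and the acquisition device returns $N$ numbers, then reconstruction amounts to inverting a map $F:\RN^K\to\RN^N$. A natural requirement is that $F$ be stable, meaning that it preserves distances up to constant factors. The ratio $\kappa$ of these factors is the condition number of the system. Stability ensures that the samples determine the parameters, but it does not by itself say how to find them.

Michaeli and Eldar \cite{michaeli}, building on \cite{dvorkind}, answered this question for sampling at the rate of innovation, $N=K$. They proved that the true parameter vector is the only stationary point of the least-squares (LS) objective \cite[Theorem~1]{michaeli}. Under an additional Lipschitz condition on the derivative, they deduced that steepest descent and a quasi-Newton method converge to it \cite[Theorem~2]{michaeli}. Their argument rests on the Jacobian being square. They point out that it gives no guarantee for $N>K$, although their method performed well in an experiment with one extra sample.

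One line of work on the case $N>K$ is local. It is classical that bounds on stability and curvature exclude spurious stationary points near the solution \cite{chavent}, and that the Landweber iteration converges from nearby starting points \cite{dehoop}. Basins of attraction for spike estimation and for other low-dimensional models were obtained from restricted isometry conditions in \cite{traonmilin1,traonmilin2}. Related recovery guarantees hold for systems that are well approximated by their linearizations \cite{blumensath}.

A second line of work obtains global convergence by search. Alberti and Santacesaria \cite{alberti1} treat stable maps with a Lipschitz derivative. They scan a lattice for a good initial guess and then run the Landweber iteration. This was extended to parameters on manifolds in \cite{alberti2}. These are the closest general results that we know. The size of the lattice is exponential in $K$, however well conditioned the system is, and we know of no result that says when such a cost is necessary.

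In this paper we determine what stability provides above the rate of innovation. Let $\lambda=1.1996\ldots$ be the positive solution of $\lambda\tanh\lambda=1$, and put
\begin{equation}\label{eq:Phi}
\delta=\sqrt{\kappa^2-1},\qquad \Phi(\kappa)=e^{-\pi\lambda/\delta}\log(2\kappa).
\end{equation}
Theorem~\ref{thm:landscape} gives the optimal radius of the region without spurious stationary points, up to an absolute factor. As $\kappa\to1$, it exceeds the classical radius by a factor of order $\delta e^{\pi\lambda/(2\delta)}$. Theorem~\ref{thm:upper} shows that a simple iteration converges globally and linearly for every $N\ge K$, under stability alone and in the presence of noise. Theorem~\ref{thm:lower} gives a lower bound for all algorithms. Together, the last two show that for $N>K$ the number of evaluations of $F$ and its Jacobian needed for recovery is $\exp(\Theta(K\Phi(\kappa)))$, up to a factor $O(\log^4K)$. In particular, the transition from polynomial to superpolynomial cost occurs at
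\[
\kappa=1+\frac{\pi^2\lambda^2/2+o(1)}{\log^2K}.
\]

Our analysis is based on how fast the increments of a stable map can rotate as the scale changes. The fact that this rotation is at most logarithmic, and the role of the logarithmic spiral, go back to John \cite{john}. See \cite{astala} for sharp planar results and \cite{kalton} for near-isometries of high-dimensional balls. The rate $1/\log^2$, and the use of a spiral in one extra dimension, appear in the work of Mahabadi, Makarychev, Makarychev and Razenshteyn on bi-Lipschitz extension \cite{mahabadi}. We need the exact leading constant in arbitrary codimension, which we derive here. Our iteration combines two known devices, gradients sampled at random nearby points \cite{burke} and random search \cite{solis}. Our lower bound follows the standard strategy of hiding the solution in a narrow cone \cite{nemirovsky,risteski}. The difficulty lies in doing so with the least possible condition number.

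The results concern the worst case over all stable systems. A particular family, such as pulse streams sampled with Fourier kernels, may be much easier to invert. Furthermore, our absolute constants are large and have not been optimized, so the threshold should be read as an asymptotic statement.

Section~\ref{sec:setting} fixes the model and the measure of cost. Section~\ref{sec:rotation} contains the geometric estimates. We apply them to the LS objective in Section~\ref{sec:LS}, to iterative recovery in Section~\ref{sec:iterative}, and to the minimal cost of recovery in Section~\ref{sec:cost}. Two of the proofs are given in the appendices.

\section{Problem Setting}\label{sec:setting}

All vector norms are Euclidean, matrix norms are operator norms, and logarithms are natural. The letter $C$ denotes a positive absolute constant whose value may change between occurrences. The angle $\angle(\ba,\bb)\in[0,\pi]$ between nonzero vectors obeys the triangle inequality. In addition,
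\begin{equation}\label{eq:angle}
\|\bb-\ba\|\le z\|\ba\|,\quad z<1\quad\Longrightarrow\quad\angle(\ba,\bb)\le\arcsin z\le\pi z/2.
\end{equation}

\subsection{Signal Model and Sampling Method}

As in \cite{michaeli}, the signal is $x=h(\bth_0)$, where $\bth_0\in\RN^K$ is unknown and $h$ takes values in a Hilbert space. It is acquired by an operator $S$ with values in $\RN^N$. Only the composition $F=S\circ h$ matters for our purposes. We observe
\[
\bc=F(\bth_0)+\bw,
\]
where $\bw$ is an arbitrary fixed noise vector, and we consider the LS objective $\varepsilon(\bth)=\frac12\|F(\bth)-\bc\|^2$. We assume that $F$ is \emph{stable}, namely that
\begin{equation}\label{eq:stable}
\alpha\|\bth_1-\bth_2\|\le\|F(\bth_1)-F(\bth_2)\|\le\beta\|\bth_1-\bth_2\|\quad\text{for all }\bth_1,\bth_2\in\RN^K,
\end{equation}
with $0<\alpha<\beta$. The condition number is $\kappa=\beta/\alpha$. In the notation of \cite{michaeli}, $\alpha=\alpha_s\alpha_h$ and $\beta=\beta_s\beta_h$. By Rademacher's theorem, the Jacobian $\bJ(\bth)$ of $F$ exists almost everywhere. We call $F$ \emph{$L$-smooth} if $\bJ$ exists everywhere and is $L$-Lipschitz.

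\subsection{Cost of Recovery}

An \emph{evaluation} at a point $\bth$ returns $F(\bth)$ and, if it exists, $\bJ(\bth)$. An algorithm knows $K$, $N$, $\alpha$, $\beta$ and $\bc$, and learns about $F$ only through evaluations. It may be adaptive and randomized.

The basic task is to halve the initial uncertainty. Take $\alpha=1$, $\beta=\kappa$, $\bw=\zero$ and $\|\bth_0\|\le1$. We denote by $Q(K,N,\kappa)$ the least number of evaluations with which some algorithm, for every such $F$ and $\bth_0$, outputs $\hat\bth$ satisfying $\|\hat\bth-\bth_0\|\le1/2$ with probability at least $1/2$.

For comparison, this task is easy when $N=K$ and $F$ is $L$-smooth. Let $\be=\bc-F(\bth)$. The damped Newton step $\gamma\bJ(\bth)^{-1}\be$ leaves a residual of norm at most $(1-\gamma)\|\be\|+L\gamma^2\|\be\|^2/2$. With $\gamma=\min\{1,1/(L\|\be\|)\}$, the norm drops by at least $\frac12\min\{\|\be\|,1/L\}$; see, e.g., \cite{polyak}. Hence $O(L\kappa+\log 2\kappa)$ evaluations suffice, regardless of $K$.

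\section{Rotation of Sample Increments}\label{sec:rotation}

A point $\bth$ is stationary for $\varepsilon$ when the residual $\bc-F(\bth)$ is orthogonal to the range of $\bJ(\bth)$. In the noiseless case the residual is a long increment of $F$, whereas the Jacobian describes infinitesimal increments. Thus a spurious stationary point requires the increments in a fixed direction to turn by a right angle as the scale decreases. In this section we determine how many scales this takes.

\subsection{Maximal Rate of Rotation}

\begin{proposition}\label{prop:curve}
Suppose that $\delta\le1/10$ and that $g:\RN\to\RN^N$ satisfies $|s-t|\le\|g(s)-g(t)\|\le\kappa|s-t|$ for all $s,t$. Let $m(t)=(g(t)-g(-t))/(2t)$. Then for $0<s\le t$,
\[
\angle(m(s),m(t))\le(1+5\delta)\frac{\delta}{\lambda}\log\frac ts+11\delta.
\]
\end{proposition}

The proof is given in Appendix~\ref{app:curve}. The upper stability bound limits the rotation of each half of the curve, and the lower bound limits the rotation of one half against the other. The constant $\lambda$ results from combining the two restrictions. The next proposition transfers the estimate to $F$, and allows the short increment to be taken far from the current point.

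\begin{proposition}\label{prop:acute}
Suppose that $F$ satisfies \eqref{eq:stable} with $\alpha=1$ and $\delta\le1/50$, and set
\begin{equation}\label{eq:eta}
\eta=\exp\Big(84-\frac{\pi\lambda}{2\delta}\Big)<1.
\end{equation}
Let $\bth_0=\bth+R\bu$, where $R>0$ and $\|\bu\|=1$. If $\|\by-\bth\|\le3R$ and $\eta R\le s\le R$, then
\[
\angle\big(F(\by+s\bu)-F(\by),\,F(\bth_0)-F(\bth)\big)\le\frac\pi2-36\delta.
\]
\end{proposition}

\begin{proof}
For any $\ba,\bb\in\RN^K$, the parallelogram law and \eqref{eq:stable} give
\begin{equation}\label{eq:midpoint}
\Big\|F(\ba)+F(\bb)-2F\Big(\frac{\ba+\bb}2\Big)\Big\|^2\le\kappa^2\|\ba-\bb\|^2-\|F(\ba)-F(\bb)\|^2\le\delta^2\|\ba-\bb\|^2.
\end{equation}
Put $\by'=\by+(s-R)\bu/2$. The segments $[\bth,\by'+R\bu]$ and $[\by',\bth_0]$ have a common midpoint, and each has length at most $9R/2$. Applying \eqref{eq:midpoint} to both, we find that $F(\by'+R\bu)-F(\by')$ is within distance $9\delta R$ of $F(\bth_0)-F(\bth)$. The latter vector has norm at least $R$. By \eqref{eq:angle}, the angle between the two is at most $15\delta$.

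Next, apply Proposition~\ref{prop:curve} to $g(t)=F(\by+(s/2+t)\bu)$ at the scales $s/2$ and $R/2$. The corresponding increments are $F(\by+s\bu)-F(\by)$ and $F(\by'+R\bu)-F(\by')$. Since $\lambda<6/5$, the angle in the statement is at most
\[
(1+5\delta)\frac\delta\lambda\Big(\frac{\pi\lambda}{2\delta}-84\Big)+26\delta\le\frac\pi2+8\delta-70\delta+26\delta=\frac\pi2-36\delta.\qedhere
\]
\end{proof}

\subsection{Extremal Systems}

One extra sample is enough to attain this rate of rotation. For $N>K$, we identify $\RN^K$ with the span of the first $K$ coordinate vectors of $\RN^N$, and we let $\bn$ be the next coordinate vector.

\begin{proposition}\label{prop:hard}
For every $\kappa>1$ there are positive numbers $\sigma$, $\rho$ and $L_0$, depending only on $\kappa$, with the following property. For all $N>K\ge1$ and every unit vector $\bu\in\RN^K$, there is an infinitely differentiable, $L_0$-smooth map $F_{\bu}:\RN^K\to\RN^N$ that satisfies \eqref{eq:stable} with $\alpha=1$ and $\beta=\kappa$, such that
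\begin{enumerate}
\item $F_{\bu}(\bu)=\sigma\bn$;
\item $F_{\bu}(\bth)=\sigma\bth$ in a neighborhood of $\zero$, and on the open set $\{\bth:|\langle\bth,\bu\rangle|<\|\bth\|/\cosh\rho\}$.
\end{enumerate}
Moreover, $\log\coth\rho\ge\Phi(\kappa)/C$. If $\kappa\ge2$, then $\coth\rho\ge\kappa/10$. If $\delta\le1$, then $L_0\le C\delta e^{\pi\lambda/(2\delta)}$.
\end{proposition}

The construction appears in Appendix~\ref{app:hard}. It rotates the component of $\bth$ along $\bu$ toward $\bn$, by an angle that depends on the hyperbolic distance from $\bth$ to $\pm\bu$.

These maps arise from ordinary sampling systems. Let $h(\bth)$ be the combination of $N$ orthonormal pulses with amplitudes $F_{\bu}(\bth)$, and let $S$ take inner products with the same pulses. Then all the hypotheses of \cite[Theorems~1 and~2]{michaeli} hold, except for $N=K$.

\section{Least Squares Recovery}\label{sec:LS}

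We can now say exactly how much of \cite[Theorem~1]{michaeli} survives oversampling. For $L>0$, define
\[
R_*=\frac{\alpha}{L}\,\bar\delta\,\exp\Big(\frac{\pi\lambda}{2\bar\delta}\Big),\qquad\bar\delta=\min\{\delta,1\}.
\]

\begin{theorem}\label{thm:landscape}
Let $\bw=\zero$.
\begin{enumerate}
\item Suppose that $N\ge K$ and that $F$ is $L$-smooth and satisfies \eqref{eq:stable}. Then $\langle\nabla\varepsilon(\bth),\bth-\bth_0\rangle>0$ whenever $0<\|\bth-\bth_0\|\le R_*/C$. In particular, $\bth_0$ is the only stationary point in this ball.
\item For all $N>K\ge1$, $0<\alpha<\beta$ and $L>0$, there exist an $L$-smooth $F$ satisfying \eqref{eq:stable} and a vector $\bth_0$ such that $\varepsilon$ has a strict local minimum $\bth_1$ with $0<\|\bth_1-\bth_0\|\le CR_*$.
\end{enumerate}
\end{theorem}

The classical radius is of order $\alpha/L$. It is therefore of the right order when $\kappa$ is bounded away from $1$, but too small by an exponential factor as $\kappa\to1$. On the other hand, no $\kappa>1$ restores the global conclusion of \cite{michaeli}, even for $N=K+1$.

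\begin{proof}
For the first part, divide $F$ by $\alpha$, so that $\alpha=1$. Write $\bth_0=\bth+R\bu$ with $\|\bu\|=1$. Then
\[
\langle\nabla\varepsilon(\bth),\bth-\bth_0\rangle=R\,\langle\bJ(\bth)\bu,\,F(\bth_0)-F(\bth)\rangle.
\]
Stability gives $\|\bJ(\bth)\bu\|\ge1$, and smoothness gives
\begin{equation}\label{eq:taylor}
\|F(\bth+s\bu)-F(\bth)-s\bJ(\bth)\bu\|\le Ls^2/2.
\end{equation}
Taking $s=R$ shows that the inner product is positive if $R<2/L$. This settles the case $\delta>1/50$, in which $R_*\le e^{95}/L$.

Suppose now that $\delta\le1/50$ and $2/L\le R\le e^{-84}R_*$. Then $s=\delta/L$ lies in $[\eta R,R]$. By \eqref{eq:taylor} and \eqref{eq:angle}, the angle between $\bJ(\bth)\bu$ and $F(\bth+s\bu)-F(\bth)$ is at most $\delta$. Proposition~\ref{prop:acute} with $\by=\bth$ then shows that $\bJ(\bth)\bu$ forms an acute angle with $F(\bth_0)-F(\bth)$, as required.

For the second part, apply Proposition~\ref{prop:hard} with condition number $(1+\bar\delta^2)^{1/2}\le\kappa$. Set $R=\alpha L_0/L\le CR_*$, $F(\bth)=\alpha RF_{\bu}(\bth/R)$ and $\bth_0=R\bu$. This map is $L$-smooth and satisfies \eqref{eq:stable}. Near the origin, $\varepsilon(\bth)=\frac12\alpha^2\sigma^2(\|\bth\|^2+R^2)$, so we may take $\bth_1=\zero$.
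\end{proof}

\section{Iterative Recovery}\label{sec:iterative}

Theorem~\ref{thm:landscape} shows that steepest descent can be trapped. Algorithm~\ref{alg} modifies it by keeping the residual of the current estimate but taking the Jacobian at a random point. The displacement of that point is comparable to the current error bound. Each iteration uses two evaluations and $O(NK)$ arithmetic operations, and the only constant of the system that it needs is $\alpha$.

\begin{algorithm}[t]
\caption{One iteration of descent with a displaced Jacobian.}\label{alg}
\begin{algorithmic}
\STATE set $\be=\bc-F(\bth^\ell)$ and $r_\ell=\|\be\|/\alpha$
\STATE draw $\bxi\sim\mathcal N(\zero,\bI/K)$ and, independently, $\gamma$ uniformly from $[0,1]$
\STATE set $\by=\bth^\ell+r_\ell\,\bxi$
\STATE set $\bz=\bth^\ell+\gamma\alpha^{-2}\bJ(\by)^T\be$, or $\bz=\bth^\ell$ if $\bJ(\by)$ does not exist
\RETURN as $\bth^{\ell+1}$ a minimizer of $\varepsilon$ over $\{\bth^\ell,\by,\bz\}$
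\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Suppose that $N\ge K\ge1$ and that $F$ satisfies \eqref{eq:stable}. Let $\Lambda=50+\log K$. For every initial guess $\bth^0$ and every $\bw$, the iterates of Algorithm~\ref{alg} satisfy
\begin{equation}\label{eq:rate}
\EE\|\bth^\ell-\bth_0\|\le(1-p)^\ell\,r_0+(\Lambda+1)\frac{\|\bw\|}{\alpha},
\end{equation}
where
\[
p=\max\Big\{\frac38(10\kappa)^{-K},\ \frac{e^{-CK\Phi(\kappa)}}{C\Lambda^4}\Big\}.
\]
If $\bw=\zero$, then $\bth^\ell\to\bth_0$ almost surely.
\end{theorem}

The first term in $p$ comes from the candidate $\by$ and is the usual random search estimate. The second comes from $\bz$ when $\kappa$ is close to $1$. The displacement then has length about $r_\ell$, and its component in the direction of $\bth_0$ is about $r_\ell/\sqrt K$. By Proposition~\ref{prop:acute}, averaging over a distance $\eta r_\ell$ in this direction reveals a descent direction. The Gaussian tail charges a factor $\exp(O(K\eta^2))$ for reaching that far.

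\begin{proof}
Dividing $F$, $\bc$ and $\bw$ by $\alpha$ does not change the iterates, so we assume that $\alpha=1$. Write $\bth=\bth^\ell$ and $r=r_\ell$. We will show that
\begin{equation}\label{eq:contract}
\EE[r_{\ell+1}\mid\bth^\ell]\le(1-p)r\qquad\text{whenever }r>\Lambda\|\bw\|.
\end{equation}
This suffices. Indeed, let $X_\ell$ equal $r_\ell$ if $r_\ell>\Lambda\|\bw\|$, and zero otherwise. Since $r_\ell$ never increases, \eqref{eq:contract} implies that $\EE X_\ell\le(1-p)^\ell r_0$. Then \eqref{eq:rate} follows from $\|\bth^\ell-\bth_0\|\le r_\ell+\|\bw\|\le X_\ell+(\Lambda+1)\|\bw\|$. For $\bw=\zero$ the expected errors are summable, which gives almost sure convergence.

\emph{The candidate $\by$.} Every point in the ball of radius $r/(2\kappa)$ around $\bth_0$ has a residual of norm at most $r/2+\|\bw\|\le5r/8$. This ball lies within distance $13r/8$ of $\bth$, and it contains a cube of side $r/(\kappa\sqrt K)$. The probability that it contains $\by$ is therefore at least
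\[
\Big(\frac{r}{\kappa\sqrt K}\Big)^K\Big(\frac{K}{2\pi r^2}\Big)^{K/2}e^{-169K/128}\ge(10\kappa)^{-K}.
\]
This proves \eqref{eq:contract} with the first term in $p$. If $\delta>1/50$, then $\log(10\kappa)\le C\Phi(\kappa)$, and the second term follows as well.

\emph{The candidate $\bz$.} Suppose that $1/\Lambda\le\delta\le1/50$, so that $\|\bw\|\le\delta r$. Write $\bth_0=\bth+R\bu$ with $\|\bu\|=1$. By \eqref{eq:stable},
\[
0.97r\le R\le1.02r.
\]
By \eqref{eq:angle}, the angle between $\be$ and $F(\bth_0)-F(\bth)$ is at most $2\delta$. Consider the $\kappa$-Lipschitz function $f=\langle F(\cdot),\be\rangle/r$, and let $s=R\max\{\eta,K^{-1/2}\}$. Proposition~\ref{prop:acute} gives
\begin{equation}\label{eq:slope}
f(\by_0+s\bu)-f(\by_0)\ge s\sin(34\delta)\ge20\delta s\qquad\text{whenever }\|\by_0-\bth\|\le3R.
\end{equation}

Decompose $\by=\by_0+t\bu$ with $\by_0-\bth$ orthogonal to $\bu$. Then $t\sim\mathcal N(0,r^2/K)$ is independent of $\by_0$. By Markov's inequality, $\|\by_0-\bth\|\le2r\le3R$ with probability at least $3/4$. For such $\by_0$, the derivative of $t\mapsto f(\by_0+t\bu)$ is at most $\kappa\le2$, and by \eqref{eq:slope} its mean over $[0,s]$ is at least $20\delta$. Hence it is at least $10\delta$ on a subset of $[0,s]$ of measure at least $5\delta s$. The density of $t$ on $[0,s]$ is at least
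\[
\frac{\sqrt K}{r\sqrt{2\pi}}\,e^{-Ks^2/(2r^2)}\ge\frac{e^{-K\eta^2}}{Cs}.
\]
Now $F$ is almost surely differentiable at $\by$, and $\bd=\bJ(\by)^T\be/r$ is the gradient of $f$ there. Since $\gamma$ is independent of $\by$, the event
\begin{equation}\label{eq:event}
\langle\bd,\bu\rangle\ge10\delta,\qquad5\delta\le\gamma\le10\delta
\end{equation}
has probability at least $\delta^2e^{-K\eta^2}/C$.

On this event, using $\bz=\bth+\gamma r\bd$ and $\|\bd\|\le\kappa$, we obtain
\[
\|\bz-\bth_0\|^2\le R^2-20\gamma\delta rR+\kappa^2\gamma^2r^2\le R^2-9\gamma\delta r^2.
\]
Consequently,
\begin{align*}
\|F(\bz)-\bc\|^2-r^2&=\|F(\bz)-F(\bth_0)\|^2-\|F(\bth)-F(\bth_0)\|^2-2\langle\bw,F(\bz)-F(\bth)\rangle\\
&\le\kappa^2(R^2-9\gamma\delta r^2)-R^2+2\kappa^2\gamma\delta r^2\\
&=\delta^2R^2-7\kappa^2\gamma\delta r^2\le-30\delta^2r^2.
\end{align*}
Thus $r_{\ell+1}\le(1-15\delta^2)r$ on the event \eqref{eq:event}, and \eqref{eq:contract} holds with $\delta^4e^{-K\eta^2}/C$ in place of $p$. Since $\delta\ge1/\Lambda$ and $\eta^2\le C\Phi(\kappa)$, this gives the second term in $p$.

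Finally, if $\delta<1/\Lambda$, enlarge $\beta$ until $\delta=1/\Lambda$. This affects neither the validity of \eqref{eq:stable} nor the algorithm. For the new value, $K\eta^2=Ke^{168-\pi\lambda\Lambda}\le1$, so \eqref{eq:contract} holds with $1/(C\Lambda^4)$ in place of $p$.
\end{proof}

When $\bw=\zero$, the estimate for $\by$ uses \eqref{eq:stable} only with $\bth_2=\bth_0$, and it uses the upper bound only for $\|\bth_1-\bth_0\|\le r_0$. That upper bound holds, with some $\beta$, for every continuous $F$ that is differentiable at $\bth_0$. For such $F$, Algorithm~\ref{alg} converges as soon as the lower bound holds at the true parameters. In particular, it converges under the hypotheses of \cite[Theorem~2]{michaeli}, and it continues to do so without the Lipschitz derivative and without $N=K$.

\section{Minimal Recovery Cost}\label{sec:cost}

We next show that the exponent in Theorem~\ref{thm:upper} has the right order for every $\kappa$.

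\begin{theorem}\label{thm:lower}
For all $N>K\ge2$ and $\kappa>1$,
\[
Q(K,N,\kappa)\ge\tfrac14\exp\big(K\Phi(\kappa)/C\big).
\]
If $\kappa\ge2$, then also $Q(K,N,\kappa)\ge\frac14(\kappa/10)^{K-1}$. These bounds remain valid if $F$ is known to be infinitely differentiable and $L_0$-smooth, where $L_0$ depends only on $\kappa$, and if each evaluation returns the derivatives of all orders.
\end{theorem}

Fix any $\kappa>1$ and consider $L_0$-smooth systems. We saw in Section~\ref{sec:setting} that for $N=K$ the cost is bounded independently of $K$. For $N=K+1$ it is exponential in $K$. This does not mean that adding a sample to a stable system can do harm. The point is that $K+1$ samples may be stable although no $K$ of them are.

\begin{proof}
Let $\bu$ be uniformly distributed on the unit sphere of $\RN^K$. For a fixed unit vector $\ba$ and $0<\vartheta\le\pi/2$,
\begin{equation}\label{eq:cap}
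\Pr\{|\langle\ba,\bu\rangle|\ge\cos\vartheta\}=\frac{\int_0^\vartheta\sin^{K-2}\tau\,d\tau}{\int_0^{\pi/2}\sin^{K-2}\tau\,d\tau}\le\sin^{K-1}\vartheta.
\end{equation}
The inequality follows by substituting $\sin\tau=\sin\vartheta\sin\tau'$ in the numerator and using $\cos\tau\ge\cos\tau'$.

Take $F=F_{\bu}$ from Proposition~\ref{prop:hard} and $\bth_0=\bu$. The sample vector $\bc=\sigma\bn$ does not depend on $\bu$. Consider an algorithm that makes at most $Q$ evaluations, and fix its random choices. Run it on $\bc$, answering its evaluations according to the linear map $\bth\mapsto\sigma\bth$. This produces at most $Q$ points $\bth_j$ and an output $\hat\bth$, which we choose arbitrarily if the run gives none. None of these depends on $\bu$.

The run on $F_{\bu}$ is identical, unless some nonzero $\bth_j$ satisfies $|\langle\bth_j,\bu\rangle|\ge\|\bth_j\|/\cosh\rho$. By \eqref{eq:cap}, this has probability at most $Q\tanh^{K-1}\rho$. Furthermore, $\|\hat\bth-\bu\|\le1/2$ forces $\angle(\hat\bth,\bu)\le\pi/6$. By \eqref{eq:cap} and symmetry, this has probability at most $2^{-K}\le1/4$. Averaging over the random choices, an algorithm that succeeds with probability at least $1/2$ for every $\bu$ must satisfy
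\[
Q\ge\tfrac14\coth^{K-1}\rho.
\]
Both claims now follow from the bounds on $\rho$ in Proposition~\ref{prop:hard} and from $K-1\ge K/2$.
\end{proof}

Combining Theorems~\ref{thm:upper} and~\ref{thm:lower} gives the cost of recovery over the whole range of condition numbers.

\begin{corollary}\label{cor}
For all $N>K\ge2$ and $\kappa>1$,
\begin{equation}\label{eq:main}
\tfrac14\,e^{K\Phi(\kappa)/C}\le Q(K,N,\kappa)\le C(\log K)^4\,e^{CK\Phi(\kappa)}.
\end{equation}
Let $K\to\infty$, with $N>K$ and $\kappa$ depending on $K$. Then $Q$ is bounded by a polynomial in $K$ if and only if
\begin{equation}\label{eq:threshold}
\frac{\pi\lambda}{\sqrt{\kappa^2-1}}\ge\log K-\log\log K-O(1).
\end{equation}
In particular, let $\kappa=1+A/\log^2K$ with $A>0$ fixed, and let $A_*=\pi^2\lambda^2/2=7.10\ldots$. Then
\[
Q=O(\log^4K)\quad\text{if }A\le A_*,\qquad\log Q=\Theta\Big(K^{1-\sqrt{A_*/A}}\Big)\quad\text{if }A>A_*.
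\]
\end{corollary}

\begin{proof}
Start Algorithm~\ref{alg} at $\bth^0=\zero$, so that $r_0\le\kappa$. After $\ell=\lceil\log(4\kappa)/p\rceil$ iterations the expected error is at most $1/4$. By Markov's inequality, the error is at most $1/2$ with probability at least $1/2$. This takes $2\ell+1$ evaluations. Since $\log(4\kappa)\le Ce^{C\Phi(\kappa)}$, we obtain the upper bound in \eqref{eq:main}. The lower bound is Theorem~\ref{thm:lower}.

By \eqref{eq:main}, $Q$ is polynomially bounded if and only if $K\Phi(\kappa)=O(\log K)$. This condition and \eqref{eq:threshold} each force $\kappa\to1$, in which case they are equivalent by \eqref{eq:Phi}. For $\kappa=1+A/\log^2K$, we have $\pi\lambda/\delta=\sqrt{A_*/A}\,\log K+o(1)$, which gives the last assertion.
\end{proof}

The polynomial regime is attained by Algorithm~\ref{alg}, so it is polynomial in arithmetic operations as well. Note also that \eqref{eq:main} does not involve $N$. At this level of precision, one extra sample is as difficult as arbitrarily many.

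\section{Conclusion}

We extended the LS recovery theory of Michaeli and Eldar to sampling above the rate of innovation. For every $N>K$ and every condition number, we determined the radius of the region without spurious stationary points and the exponent of the recovery cost, each up to an absolute factor. The threshold for polynomial cost was obtained with its exact leading constant.

One case is left open. For $N=K$, smooth systems can be inverted efficiently, and Theorem~\ref{thm:upper} applies without smoothness. Our lower bound, however, needs an extra sample. We do not know whether a square system with bounded condition number and no bound on its curvature can always be inverted with polynomially many evaluations.

\appendices

\section{Proof of Proposition~\ref{prop:curve}}\label{app:curve}

By translating and rescaling, we may assume that $g(0)=0$, $s=1$ and $t=e^T$ with $T\ge0$. Define
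\[
g_+(\tau)=e^{-\tau}g(e^\tau),\qquad g_-(\tau)=-e^{-\tau}g(-e^\tau),\qquad\mu=\frac{g_++g_-}2,\qquad a=\frac{\|g_+\|^2+\|g_-\|^2}2.
\]
These functions are locally Lipschitz. We have $\mu(\tau)=m(e^\tau)$, $\|\mu\|\ge1$ and $1\le a\le\kappa^2$. Let $M(\tau)$ and $\bar a(\tau)$ be the means of $\mu$ and $a$ over $[\tau,\tau+2\lambda]$. Then
\[
M'(\tau)=\frac{\mu(\tau+2\lambda)-\mu(\tau)}{2\lambda}.
\]
We bound $M'$ in two ways.

First, $g_\pm(\tau)+g_\pm'(\tau)=g'(\pm e^\tau)$ almost everywhere, and this vector has norm at most $\kappa$. Expanding the squared norms and averaging over the two signs gives
\begin{equation}\label{eq:speed}
\|\mu'\|^2\le\tfrac12\big(\|g_+'\|^2+\|g_-'\|^2\big)\le\kappa^2-a-a'.
\end{equation}
By Jensen's inequality,
\begin{equation}\label{eq:first}
\|M'(\tau)\|^2\le\kappa^2-\bar a(\tau)-\frac{a(\tau+2\lambda)-a(\tau)}{2\lambda}.
\end{equation}

Second, let $\nu=e^{2\lambda}/(1+e^{2\lambda})$. Since $\tanh\lambda=1/\lambda$, we have
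\[
\nu=\frac12+\frac1{2\lambda},\qquad\nu(1-\nu)=\frac{\lambda^2-1}{4\lambda^2}.
\]
The lower bound on the distance between $g(\pm e^{\tau+2\lambda})$ and $g(\mp e^\tau)$ reads
\begin{align*}
1&\le\|\nu g_\pm(\tau+2\lambda)+(1-\nu)g_\mp(\tau)\|^2\\
&=\nu\|g_\pm(\tau+2\lambda)\|^2+(1-\nu)\|g_\mp(\tau)\|^2-\nu(1-\nu)\|g_\pm(\tau+2\lambda)-g_\mp(\tau)\|^2.
\end{align*}
The two vectors $g_\pm(\tau+2\lambda)-g_\mp(\tau)$ have mean $2\lambda M'(\tau)$. Averaging over the signs and using the convexity of the squared norm, we get
\begin{equation}\label{eq:second}
(\lambda^2-1)\|M'(\tau)\|^2\le\frac{a(\tau)+a(\tau+2\lambda)}2+\frac{a(\tau+2\lambda)-a(\tau)}{2\lambda}-1.
\end{equation}

The sum of \eqref{eq:first} and \eqref{eq:second} is
\begin{equation}\label{eq:sum}
\lambda^2\|M'(\tau)\|^2\le\delta^2+\frac{a(\tau)+a(\tau+2\lambda)}2-\bar a(\tau).
\end{equation}
The function $I(v)=\int_0^Ta(\tau+v)\,d\tau$ is $\delta^2$-Lipschitz, because $I'(v)=a(T+v)-a(v)$. Integrating \eqref{eq:sum} therefore gives
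\[
\lambda^2\int_0^T\|M'\|^2\le\delta^2T+\frac{I(0)+I(2\lambda)}2-\frac1{2\lambda}\int_0^{2\lambda}I(v)\,dv\le\delta^2(T+2\lambda).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:length}
\int_0^T\|M'\|\le\frac\delta\lambda\sqrt{T(T+2\lambda)}\le\frac\delta\lambda(T+\lambda).
\end{equation}

It remains to pass from length to angle. For $0\le v\le2\lambda$, inequality \eqref{eq:speed} implies that
\[
\|\mu(\tau+v)-\mu(\tau)\|^2\le v\int_\tau^{\tau+v}\|\mu'\|^2\le v(v+1)\delta^2\le9\delta^2.
\]
Hence $\|M-\mu\|\le3\delta$. It follows that $\|M\|\ge1-3\delta$ and, by \eqref{eq:angle}, that $\angle(M,\mu)\le3\pi\delta/2$. The curve $M/\|M\|$ has speed at most $\|M'\|/\|M\|$. Using \eqref{eq:length} and $1/(1-3\delta)\le1+5\delta\le3/2$, we conclude that
\[
\angle(\mu(0),\mu(T))\le\frac{\delta(T+\lambda)}{\lambda(1-3\delta)}+3\pi\delta\le(1+5\delta)\frac\delta\lambda T+11\delta.
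\]

\section{Proof of Proposition~\ref{prop:hard}}\label{app:hard}

\emph{Construction.} Let $\omega>0$, to be chosen below, and put
\[
b=\min\{1,1/\omega\},\qquad\rho=\frac{\pi}{2\omega}+3b.
\]
Convolve the function $d\mapsto\min\{\pi/2,\ \omega\max\{\rho-b-d,0\}\}$ with a fixed smooth probability density, rescaled to be supported on $[-b,b]$. The result is a smooth function $\psi$ with values in $[0,\pi/2]$ such that
\[
\psi(d)=\pi/2\ \text{ for }d\le b,\qquad\psi(d)=0\ \text{ for }d\ge\rho,\qquad|\psi'|\le\omega,\qquad|\psi''|\le C\omega/b.
\]
Write $\bth=\bth_\perp+t\bu$, where $t=\langle\bth,\bu\rangle$. For $t\ne0$, define $d(\bth)\ge0$ and $\phi(\bth)$ by
\[
\cosh d(\bth)=\frac{1+\|\bth\|^2}{2|t|},\qquad\phi(\bth)=\psi(d(\bth)).
\]
For $t=0$, set $\phi(\bth)=0$. Finally, let
\[
G(\bth)=\bth_\perp+t\,(\bu\cos\phi(\bth)+\bn\sin\phi(\bth)).
\]
The function $\phi$ vanishes for $|t|<1/(2\cosh\rho)$ and is constant near $\pm\bu$. Since $d$ is smooth elsewhere, $G$ is infinitely differentiable. We have $G(\bu)=\bn$, and $G(\bth)=\bth$ near the origin. Because $1+\|\bth\|^2\ge2\|\bth\|$, we also have $G(\bth)=\bth$ whenever $|t|<\|\bth\|/\cosh\rho$.

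\emph{Stability.} Consider distinct points $\bth_1,\bth_2$, with corresponding values $t_i$ and $\phi_i$. Expanding the norms gives
\begin{equation}\label{eq:identity}
\|G(\bth_1)-G(\bth_2)\|^2=\|\bth_1-\bth_2\|^2+4t_1t_2\sin^2\frac{\phi_1-\phi_2}2.
\end{equation}
If $t_1t_2=0$, the distance is preserved. Otherwise, reflect the points into the half-space $\{t>0\}$ by setting $\tilde\bth_i=\bth_{i,\perp}+|t_i|\bu$. The hyperbolic distance $2v$ between $\tilde\bth_1$ and $\tilde\bth_2$ in this half-space is given by the standard formula \cite{beardon}
\[
\|\tilde\bth_1-\tilde\bth_2\|^2=4|t_1t_2|\sinh^2v.
\]
The same formula shows that $d(\bth_i)$ is the hyperbolic distance from $\tilde\bth_i$ to $\bu$. By the triangle inequality, $|\phi_1-\phi_2|\le2\omega v$. Since also $|\phi_1-\phi_2|\le\pi/2$,
\[
\sin^2\frac{\phi_1-\phi_2}2\le\min\{\omega^2v^2,1/2\}.
\]
The quantity $\|\bth_1-\bth_2\|^2$ equals $4|t_1t_2|\sinh^2v$ if $t_1t_2>0$, and $4|t_1t_2|\cosh^2v$ if $t_1t_2<0$. We have $v\le\sinh v$. The maximum of $v^2/\cosh^2v$ is attained at $v=\lambda$ and equals $\lambda^2-1$. Hence \eqref{eq:identity} yields
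\begin{equation}\label{eq:distortion}
\alpha_0^2:=1-\min\{(\lambda^2-1)\omega^2,1/2\}\le\frac{\|G(\bth_1)-G(\bth_2)\|^2}{\|\bth_1-\bth_2\|^2}\le1+\omega^2.
\end{equation}
We take $\sigma=1/\alpha_0\le\sqrt2$ and $F_{\bu}=\sigma G$. Properties 1) and 2) then hold, and so does \eqref{eq:stable}, provided that $(1+\omega^2)/\alpha_0^2\le\kappa^2$.

\emph{Choice of $\omega$.} If $\kappa<2$, define $\omega$ by $\omega^{-2}=\lambda^2\delta^{-2}+\lambda^2-1$. Then
\[
\frac{1+\omega^2}{\alpha_0^2}\le\frac{1+\omega^2}{1-(\lambda^2-1)\omega^2}=\kappa^2.
\]
Moreover, $\lambda/\delta\le1/\omega\le\lambda/\delta+1$, so that
\begin{equation}\label{eq:rho}
\omega\le\delta/\lambda,\qquad\rho\le\frac{\pi\lambda}{2\delta}+5.
\end{equation}
Consequently, $\log\coth\rho\ge2e^{-2\rho}\ge e^{-10}\Phi(\kappa)$.

If $\kappa\ge2$, take $\omega=\kappa/2$. Then $(1+\omega^2)/\alpha_0^2\le2+\kappa^2/2\le\kappa^2$ and $\rho=(\pi+6)/\kappa\le10/\kappa$. Therefore $\coth\rho\ge\max\{\kappa/10,\coth5\}$, which implies that $\log\coth\rho\ge\log(2\kappa)/C\ge\Phi(\kappa)/C$.

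\emph{Smoothness.} The second derivative of $G$ vanishes outside the set $\{b\le d\le\rho\}$. By symmetry, it suffices to bound it on the part of this set where $t>0$. There $\cosh d\ge(t+1/t)/2$, so that $e^{-d}\le t\le e^d$. Differentiating $z=\cosh d=(1+\|\bth\|^2)/(2t)$ gives
\[
\nabla z=\frac{\bth-z\bu}t,\qquad\|\nabla z\|=\frac{\sinh d}t,\qquad\nabla^2z=\frac{\bI-\bu(\nabla z)^T-(\nabla z)\bu^T}t.
\]
Since $\nabla z=\sinh d\,\nabla d$ and $\nabla^2z=\sinh d\,\nabla^2d+\cosh d\,\nabla d(\nabla d)^T$, we obtain
\[
\|\nabla d\|=\frac1t,\qquad\|\nabla^2d\|\le\frac{e^d+2\sinh d+\cosh d}{t^2\sinh d}\le\frac{C}{bt^2}.
\]
As $1/b\le1+\omega$, it follows that $\|\nabla\phi\|\le\omega/t$ and $\|\nabla^2\phi\|\le C\omega(1+\omega)/t^2$. The second derivative of $G$ thus has norm at most
\[
2\|\nabla\phi\|+t\|\nabla^2\phi\|+t\|\nabla\phi\|^2\le\frac{C\omega(1+\omega)}t\le C\omega(1+\omega)e^\rho.
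\]
We may therefore take $L_0=C\omega(1+\omega)e^\rho$, which depends only on $\kappa$. For $\delta\le1$, \eqref{eq:rho} gives $L_0\le C\delta e^{\pi\lambda/(2\delta)}$.

\end{document}
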